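# Reentrant Kondo temperature of an Anderson impurity in a Luttinger liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kondo temperature of an infinite-$U$ Anderson impurity in a Luttinger liquid is determined rigorously, up to constant factors, for weak hybridization and every repulsive Luttinger parameter $K$. A convergent form of kink-gas scaling shows that the moment is intact above this temperature. An inequality based on spin symmetry shows that it is quenched below. For a shallow level the Kondo temperature can rise, fall and then rise again as the repulsion grows. The minimum lies at $K=\sqrt5-2$. The position of the maximum and the condition for its existence are also found in closed form.

A magnetic impurity in a one-dimensional conductor is the simplest setting in which the Kondo effect meets a strongly correlated host. The problem arises in quantum wires and in cold atomic gases [1]. The host is a Luttinger liquid, whose charge parameter $K$ decreases from 1 as the repulsion grows.

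For a Kondo impurity with exchange $J_{\rm K}$, Lee and Toner [2] and Furusaki and Nagaosa [3] obtained $T_{\rm K}\propto J_{\rm K}^{2/(1-K)}$, which grows with the repulsion. The possible low-temperature fixed points were examined in Refs. [4].

For an Anderson impurity the repulsion also hinders the charge fluctuations that generate the exchange. Li [5] integrated truncated scaling equations numerically and found a maximum in $T_{\rm K}$. Phillips and Sandler [6] treated a chiral host. Schiller and Ingersent [7] included backscattering and disputed the renormalization of the bulk interaction used in Ref. [5]. Their numerical flows also show a rise and a fall, with $T_{\rm K}$ roughly proportional to $t^{4/(1-K)}$ for hybridization $t$. For $K\lesssim0.2$ they found that $4k_F$ pair scattering competes with the exchange, and they left open whether a Kondo effect occurs. The same competition appears in Ref. [1]. Such weak-coupling flows break down at $T_{\rm K}$ and do not control lower temperatures.

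Here we determine $T_{\rm K}$ from the susceptibility itself. Energies are measured in units of the cutoff $W$. Let $-\epsilon$ be the impurity level, $\Delta=t^2$, and $S=n_{f\uparrow}-n_{f\downarrow}$. Let $\chi=\int_0^\beta\langle S(\tau)S(0)\rangle d\tau$, so that a free moment has $T\chi=1$. Define

$$T_*=(\Delta I)^{2/(1-K)},\qquad I=\int_0^\infty\frac{e^{-\epsilon r}\,dr}{(1+r)^{\nu}},\qquad \nu=\frac{K^{-1}-K}{4}. \tag{1}$$

Throughout, $c$ and $C$ are positive constants depending only on $K$, and $\asymp$ means equality up to such constants. For the model (5) below we prove that, whenever $0<K<1$, $0<\epsilon\le1$, $0<\Delta\le c\epsilon$ and $0<T\le1$,

$$1-T\chi\le C\left[\sqrt{\Delta/\epsilon}+(T_*/T)^{(1-K)/2}+e^{-\epsilon/2T}\right], \tag{2}$$

$$T\chi\le C\,(T/T_*)^{c}. \tag{3}$$

Let $T_{\rm K}$ be the lowest temperature at which $T\chi=1/2$. Since $T_*/\epsilon\to0$ with $\Delta/\epsilon$, these bounds give

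$$T_{\rm K}\asymp T_*. \tag{4}$$

The moment is therefore quenched for every repulsion, which answers the question of Ref. [7] at weak hybridization. Because (4) is uniform in $\epsilon$, it also gives the dependence on $K$ for a shallow level, including a second rise not reported in Refs. [5,7]. The proof combines the kink gas [8] with norms of the kind used in constructive renormalization [9]. Its last step is modeled on the McBryan–Spencer bound [10].

We use the Hamiltonian of Ref. [5] with $U=\infty$, in bosonized form:

$$\begin{aligned}
H&=H_{\rm L}+\epsilon(1-n_f)-hS+t\sum_{\alpha,\sigma}\left[f_\sigma^\dagger(1-n_{f,-\sigma})\psi_{\alpha\sigma}+{\rm H.c.}\right],\\
H_{\rm L}&=\sum_{\mu=1}^4\int_0^\infty k\,b^\dagger_{\mu k}b_{\mu k}\,dk,\qquad
\psi_{\alpha\sigma}=a^{-1/4}\eta_{\alpha\sigma}e^{in_{\alpha\sigma}\cdot\Phi},\\
\Phi_\mu&=\int_0^\infty\left(c_\mu e^{-a_\mu k}/k\right)^{1/2}(b_{\mu k}+b^\dagger_{\mu k})\,dk .
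\end{aligned}\tag{5}$$

Here $\alpha=\pm1$ labels right and left movers, the $\eta_{\alpha\sigma}$ are Majorana Klein factors, and

$$n_{\alpha\sigma}=(1,\sigma,\alpha,\alpha\sigma),\qquad (c_\mu)=\tfrac14(K^{-1},1,K,1),\qquad K^2=\frac{\pi v_F-g_2}{\pi v_F+g_2}.$$

The charge fields have cutoff $a_1=a_3=1$. The spin cutoff $a_2=a_4=a$ is sent to zero, which makes spin rotation symmetry exact. Traces are divided by the trace for the bath alone. They are defined with finitely many modes, after which the continuum limit and then $a\to0$ are taken at fixed $T$.

A vertex $e^{in\cdot\Phi}$ has dimension $d(n)=\frac12\sum_\mu c_\mu n_\mu^2$. Hybridization and $2k_F$ backscattering have dimensions

$$d_1=\frac{1+\gamma}{2},\qquad d_2=\frac{1+K}{2},\qquad\text{where }\gamma=\frac{(1-K)^2}{4K}>0 .$$

Note that $\nu=2d_1-d_2$.

We first expand the partition function $Z$ in $t$. In imaginary time $\Phi_\mu$ is Gaussian with covariance $c_\mu C_{a_\mu}$, where

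$$\begin{aligned}
\hat C_a(\omega)&=\int_0^\infty\frac{2e^{-ak}dk}{k^2+\omega^2},\\
\Lambda_a(\tau)\equiv C_a(0)-C_a(\tau)&=\int_0^\infty\frac{dk}{k}e^{-ak}\frac{(1-e^{-k\tau})(1-e^{-k(\beta-\tau)})}{1-e^{-k\beta}} .
\end{aligned}\tag{6}$$

The constant mode is uniform modulo $2\pi$ and enforces neutrality. A history with $q$ kinks, of charges $n_i=\pm n_{\alpha\sigma}$ at times $\tau_i$, has weight

$$(ta^{-1/4})^q\exp\Big[\sum_{i<j}\sum_\mu c_\mu n_{i\mu}n_{j\mu}\Lambda_{a_\mu}(\tau_j-\tau_i)-\int\big(\epsilon(1-n_f)-hS\big)d\tau\Big]. \tag{7}$$

Three properties of this expansion will be used.

(i) All weights in $Z$ are positive. Kinks of different spin commute. For a given spin, each entry and the following exit contribute $1$ or $(\eta_{+\sigma}\eta_{-\sigma})^{\pm1}$, and neutrality makes the exponents cancel.

(ii) At $a=0$ every bath correlator is the free-fermion correlator times a factor independent of the spin labels. Spin symmetry at $h=0$ therefore gives $\langle S(\tau)S(0)\rangle=2\langle S^+(\tau)S^-(0)\rangle$, with $S^+=f^\dagger_\uparrow f_\downarrow$.

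(iii) Hölder's inequality for traces,
$$\Big|{\rm Tr}\prod_iO_ie^{-s_iH_i}\Big|\le\prod_i\|O_i\|\,({\rm Tr}\,e^{-\beta H_i})^{s_i/\beta},\qquad s_i\ge0,\quad\sum_i s_i=\beta,$$
holds for finitely many modes and survives both limits.

To scale the gas we split the covariance into pieces of finite range, by the method of Ref. [11]. Take $F(x)\propto\sum_\pm{\rm sinc}^8(x/8\pm\pi/4)$, where ${\rm sinc}\,x=\sin x/x$, and normalize it by $\int_0^\infty xF\,dx=1$. This function is even, has exponential type 1, and satisfies $F\asymp(1+|x|)^{-8}$. Then

$$C_a=\int_0^\infty\Gamma_s\frac{ds}{s},\qquad\hat\Gamma_s(\omega)=2s^2\int_0^\infty e^{-ak}F\big(s\sqrt{k^2+\omega^2}\big)dk .$$

By the Paley–Wiener theorem $\Gamma_s(\tau)=0$ for $|\tau|\ge s$. At $T>0$ it is periodized. Direct integration gives $\Gamma_s(0)=1-O(a/s)$. For $s\ge1\ge a$ it also gives

$$cs(1+s|\omega|)^{-8}\le\hat\Gamma_s\le Cs(1+s|\omega|)^{-7},\qquad|\partial_\tau^p\Gamma_s|\le Cs^{-p}\quad(p\le5). \tag{8}$$

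The part of $\Phi$ with $\ell<s<\ell'$ will be called the band $(\ell,\ell')$.

A kink with no neighbor within distance $s$ is independent of the others at scale $s$. Its spin fields then contribute $\exp[-\frac14\Gamma_s(0)ds/s]$, and all other Gaussian factors are at most 1. Consequently

$$a^{-q/4}\big\langle e^{i\sum n_i\cdot\Phi(\tau_i)}\big\rangle_{(0,1)}\le C^q\prod_i\min(1,u_i)^{-1/2}, \tag{9}$$

where the $u_i$ are the gaps between kinks. This bound is integrable, so the limit $a\to0$ exists by dominated convergence.

We now derive exact renormalization group equations. A *kernel* $\Sigma(dr;\varphi)$ is a matrix-valued measure on durations $r\ge0$ that depends on a field $\varphi$ on $[0,r]$. Kernels are multiplied by joining their time intervals. Initially

$$G(r)=e^{-Er},\qquad E={\rm diag}(\epsilon,-h,h)$$

in the basis $(0,\uparrow,\downarrow)$, and $\Sigma$ is $\delta(dr)$ times the hybridization matrix without Klein factors. We write $e$ for the $\uparrow$ entry of $E$.

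Put $\mathcal TX=\beta\langle{\rm tr}\,X(\beta;\Phi)\rangle$. The partition function, and the amplitude to be in state $\uparrow$ at both ends of an interval of length $L$, are

$$Z={\rm tr}\,e^{-\beta E}-\mathcal T\ln(1-\Sigma G),\qquad \mathcal U(L)=\big\langle[G(1-\Sigma G)^{-1}]_{\uparrow\uparrow}(L)\big\rangle . \tag{10}$$

These are Volterra series and converge. Stationarity makes $\mathcal T$ cyclic, so $\mathcal T\ln$ is additive on products.

Each kernel has Fourier components $\Sigma_n$ under constant shifts of $\varphi$. The component of charge $n$ changes $n_f$ by $n_1$ and $S$ by $n_2$. Let $\Pi\Sigma$ be the neutral component evaluated at $\varphi=0$. It is diagonal and independent of the field.

For a field-independent $A$, write $\Sigma^A=(1-\Sigma A)^{-1}\Sigma$. Then $(\Sigma^A)^{A'}=\Sigma^{A+A'}$ and

$$1-\Sigma G=(1-\Sigma A)\,[1-\Sigma^A(G-A)]. \tag{11}$$

Let $\ell_j=2^j$. Step $j$ first removes the band $(\ell_j,\ell_{j+1})$. Take $A=G\,1_{r<\ell_{j+1}}$. Factors $\Sigma^A$ separated by $G-A$ are independent in this band. We may therefore replace $\Sigma$ by

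$$\tilde\Sigma=\big(\langle\Sigma^A\rangle_{(\ell_j,\ell_{j+1})}\big)^{-A}. \tag{12}$$

This leaves $\mathcal U$ unchanged. By (11), it changes $Z$ only through $\mathcal T\ln(1-\Sigma A)$ and $\mathcal T\ln(1-\tilde\Sigma A)$.

The step then moves $\Pi\tilde\Sigma$ into the levels. Define

$$\Omega_j=\int e^{e_jr}\,\Pi\tilde\Sigma(dr),\qquad B(r)=\int_{r'>r}e^{e_j(r'-r)}\,\Pi\tilde\Sigma(dr'),$$

$$E_{j+1}=E_j-\Omega_j,\qquad\Sigma_{j+1}=\big[(1-\Pi)\tilde\Sigma+(E_{j+1}-e_j)B\big](1+B)^{-1}. \tag{13}$$

The Laplace transform of $\Pi\tilde\Sigma$ is $\Omega_j-(z+e_j)\hat B(z)$. Hence $G_j^{-1}-\tilde\Sigma=(G_{j+1}^{-1}-\Sigma_{j+1})(1+B)$. Thus $Z$ changes by $\mathcal T\ln(1+B)$, and $\mathcal U$ is convolved with $(1+B)^{-1}$.

Two steps are special. The starting kernel $\Sigma_{j=0}$ is obtained by applying (12) to the band $(0,1)$. Also, let $J$ be the first index with $\ell_J\epsilon\ge4$. Step $J$ begins by eliminating the empty state. For this we use (11) with $A$ equal to the empty-state propagator, and keep the occupied block of $\Sigma^A$. This leaves $\mathcal U$ unchanged. It drops from $Z$ one more logarithm and the Boltzmann factor of the empty state.

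To control these equations, put $D_j(\tau)=\sup_{[\tau,\tau+\ell_j]}|\varphi'|$ and $\rho_j=1/\ell_j+{\rm Re}\,e_j$. Define

$$\|\Sigma\|_j=\sup_{\varphi,f}\frac{\ell_j}{1+\ell_jD_j(0)}\int\big(|\Sigma|+|\partial_f\Sigma|\big)(dr;\varphi)\,\exp\Big[\rho_jr-\kappa\int_0^rD_j\Big]. \tag{14}$$

Here $\partial_f$ is the derivative in a direction $f$ with $|f|\le1$ and $\ell_j|f'|\le1$, and $\kappa$ is a small constant. We need three estimates.

First, if $|A(u)|e^{\rho_ju}\le Ce^{-u/\ell_j}$, then

$$\|\Sigma A\Sigma'\|_j\le C\|\Sigma\|_j\|\Sigma'\|_j. \tag{15}$$

Indeed, the factor $D_j$ attached to the start of $\Sigma'$ is absorbed by the gap integral, since $\int D_j(r+u)\exp(-\kappa\int_r^{r+u}D_j)\,du\le1/\kappa$.

Second, for any band above $\ell_j$,

$$\Big\langle(1+\ell_jD_j(0))\exp\Big(\kappa\int_0^rD_j\Big)\Big\rangle\le Ce^{r/6\ell_j}. \tag{16}$$

This holds on the line, and on the circle when $r,\ell_j\le\beta$. To prove it, write $\ell=\ell_j$ and use
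$$\int_0^rD_j\le\int_0^{r+\ell}\big[\ell^{-1}+\ell\,|\varphi'|^2+\ell^3|\varphi''|^2\big].$$
By (8), the spectral density is at most $C|\omega|^{-1}(1+\ell|\omega|)^{-6}$. The quadratic form on the right therefore has bounded eigenvalues and mean $O(1+r/\ell)$. Gaussian integration and the Schwarz inequality give (16) for small $\kappa$.

Third, let $k>j$ and $\rho_k\le\rho_j-1/(3\ell_j)$. Suppose that every charge in $\Sigma$ has dimension at least $d$, where the neutral charge is assigned dimension 1. Then

$$\big\|(1-\Pi)\langle\Sigma\rangle_{(\ell_j,\ell_k)}\big\|_k\le C(\ell_k/\ell_j)^{1-d}\|\Sigma\|_j. \tag{17}$$

To prove this, treat separately the durations $q\ell_j\le r<(q+1)\ell_j$, and put $w=\ell_jD_k(0)$. By (16), they contribute at most

$$Ce^{-q/6}(1+w)\|\Sigma\|_j/\ell_j \tag{18}$$

to the integral in (14) at scale $k$. This already shows that averaging over a single band is bounded. It remains to gain a factor $(\ell_j/\ell_k)^d$, up to powers of $q+2$.

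For the charged components, set $R=(q+2)\ell_j$. We may assume that $\ell_k/R$ is large, since otherwise (18) suffices. Let $\Gamma=\int_R^{\ell_k}\Gamma_s\,ds/s$ and
$$f(\tau)=\Gamma(\tau)+\Theta(\tau/R)\,[\Gamma(0)-\Gamma(\tau)],$$
where $\Theta$ is a smooth bump equal to 1 on $[0,1]$. Then $f=\Gamma(0)$ on $[0,R]$.

In the norm $\|f\|^2=\int|\hat f|^2\hat\Gamma^{-1}d\omega/2\pi$, the first term of $f$ has square $\Gamma(0)$. The second is orthogonal to it, because it vanishes at $\tau=0$, and has bounded norm by (8). A Gaussian field contains an independent multiple of $f$ whose coefficient has variance $\|f\|^{-2}$. On $[0,R]$, each $\Phi_\mu$ therefore contains an independent constant of variance at least $c_\mu v$, with $v=\ln(\ell_k/R)-C$. Averaging over these constants leaves $\varphi'$ unchanged there. It multiplies (18) by at most $\sum_ne^{-d(n)v}\le C(R/\ell_k)^d$, as required.

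The neutral component depends only on $\varphi-\varphi(0)$. If $(q+1)\ell_j>\ell_k$, the factor $e^{-q/12}$ supplies the gain. Otherwise we use the derivative bound along the segment from $0$ to $\varphi-\varphi(0)$. Subtracting the value at $\varphi=0$ then multiplies (18) by $C\min\{1,(q+1)w\}$, and
$$(1+w)\min\{1,(q+1)w\}\le(q+2)w\le(q+2)\frac{\ell_j}{\ell_k}\,[1+\ell_kD_k(0)].$$
In the derivative term we replace $f$ by $f-f(0)$, which gains $(q+1)\ell_j/\ell_k$. Summing over $q$ proves (17).

We can now solve the flow. For $K<1/3$ pair scattering has a smaller dimension than the exchange, so it must be followed separately. Divide the starting kernel into four classes: one kink, two kinks, an odd number $\ge3$, and an even number $\ge4$. Assign classes to products by adding kink numbers. In (13), the term $(E_{j+1}-e_j)B$ inherits the classes of $\Pi\tilde\Sigma$, and the factor $(1+B)^{-1}$ leaves classes unchanged.

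Charges in classes 1 and 3 have all entries odd, so their dimensions are at least $d_3\equiv d_1$. In the even classes $n_1=0$, and the other entries are even with sum divisible by 4. Class 2 has entries of modulus at most 2, so its dimensions are at least $d_2$. Class 4 has dimensions at least $d_4=\min(d_2,2K)$, and $d_4>K$.

Define

$$y_j=\sqrt\Delta\,\ell_j^{1-d_1}1_{j\le J},\qquad x_j=\sum_{i\le j}(\ell_j/\ell_i)^{1-d_2}y_i^2 . \tag{19}$$

These are the sizes suggested by the lowest-order terms of the equations in Ref. [7]. Since $\gamma>0$, geometric summation gives

$$\sum_jy_j\le C\sqrt{\Delta/\epsilon},\qquad x_J\le C\Delta/\epsilon,\qquad\sum_j\frac{x_j}{\ell_j}\le C\Delta,\qquad\sum_{i\le j}x_i\le Cx_j, \tag{20}$$

$$x_j\asymp\Delta I\,\ell_j^{1-d_2}=(T_*\ell_j)^{(1-K)/2}\qquad(j\ge J). \tag{21}$$

Let $z_j^{(g)}$ be the norm of class $g$ in $\Sigma_j$. We claim that there is a constant $\bar x>0$ with the following property. If $\Delta/\epsilon\le\bar x$, $x_j\le\bar x$ and $|h|\le1/(4\ell_j)$, then

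$$z_j^{(1)}\le Cy_j,\quad z_j^{(2)}\le Cx_j,\quad z_j^{(3)}\le Cx_jy_j,\quad z_j^{(4)}\le Cx_j^2,\quad|\Omega_j|\le Cx_j/\ell_j . \tag{22}$$

Here $t$ and $h$ may be complex, with $\Delta=|t|^2$. The kernels and levels are analytic in both.

The proof is by induction. At $h=0$ the two spin levels coincide by symmetry. The Schwarz lemma, applied to the earlier steps, gives $|\Omega_i(h)-\Omega_i(0)|\le Cx_i|h|$. Hence

$$E_{j,\sigma}(h)=e_j(0)-\sigma h+O(x_j|h|). \tag{23}$$

By (20), all level shifts are $O(\Delta)$. At step $J$ the empty level thus lies at least $\epsilon/2\ge2/\ell_J$ above ${\rm Re}\,e_J$, so (15) applies to its propagator. Also $|e_k-e_i|\le C\bar x/\ell_i$ for $k>i$, which gives the condition on the rates in (17). Within step $j$, before $e_{j+1}$ is known, we use the rate $\rho_j-1/(3\ell_j)$.

Equations (12), (13) and (15) now give
$$\Sigma_{j+1}=(1-\Pi)\langle\Sigma_j\rangle_{(\ell_j,\ell_{j+1})}+\mathcal R_j,\qquad\|\mathcal R_j^{(g)}\|_{j+1}\le C\big(\theta_jz_j^{(g)}+s_j^{(g)}\big),$$
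restricted to the occupied block for $j\ge J$. Here $\theta_j=\sum_gz_j^{(g)}+\ell_j|E_j-e_j|$, whose sum over steps is bounded. The sources $s^{(g)}$ come from products with no factor of class $g$:

$$\begin{aligned}
s^{(1)}&=0,& s^{(3)}&=z^{(1)}\big[(z^{(1)})^2+z^{(2)}+z^{(4)}\big],\\
s^{(2)}&=(z^{(1)})^2,& s^{(4)}&=\big[(z^{(1)})^2+z^{(2)}\big]^2+z^{(3)}\big[z^{(1)}+z^{(3)}\big].
\end{aligned}$$

Successive linear steps combine into one, because $1-\Pi$ annihilates field-independent kernels. By (9), $z_0^{(g)}\le C|t|^g$. Then (17) and the discrete Gronwall inequality yield
$$z_k^{(g)}\le C|t|^g\ell_k^{1-d_g}+C\sum_{j<k}(\ell_k/\ell_j)^{1-d_g}s_j^{(g)}.$$

For $g=2$ the sum is $O(x_k)$ by definition. For $g=3$ and $k\le J$ it is at most $Cy_k\sum_{j<k}x_j$, and the odd classes vanish for $k>J$. For $g=4$ it is at most $Cx_k^2\sum_{j<k}(\ell_k/\ell_j)^{K-d_4}\le Cx_k^2$. The constants are fixed in the order $g=1,2,3,4$, and $\bar x$ is chosen last. Only even classes contribute to $\Omega_k$, which gives the last bound in (22) and closes the induction.

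Now stop the flow at an index $N>J$ with $x_N\le\bar x$ and $\ell_N\le\beta$. Put $\vartheta=\sqrt{\Delta/\epsilon}+x_N$.

By (15) and (16), the $q$th term of a logarithm dropped in step $j$ is at most $[C(x_j+y_j)]^qe^{-\beta/2\ell_j}|e^{-\beta e_j}|$. For the band $(0,1)$ we use (9) instead, noting that a history with all gaps below 1 has at least $\beta$ kinks. The dropped logarithms therefore total $O(\vartheta)|e^{-\beta e_N}|$. In the remaining series (10), we apply (15) with $A=G$ and the smaller rate ${\rm Re}\,e_N-2/\ell_N$. The result is

$$\big|Z-{\rm tr}\,e^{-\beta E_N}\big|\le C\big(\vartheta+e^{-\beta\epsilon/2}\big)e^{3\beta/\ell_N}\,|e^{-\beta e_N}|. \tag{24}$$

The same estimates apply to $\mathcal U$, since the product of the factors $(1+B)^{-1}$ is $1+O(\vartheta)$ in total variation weighted by $e^{\rho_Nr}$. For $h=0$ and $2\ell_N\le\beta\le\infty$,

$$\mathcal U(\ell_N)=e^{-\ell_Ne_N}[1+O(\vartheta)]. \tag{25}$$

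To prove (2), choose $\ell_N\le\beta<2\ell_N$. If $N\le J$ or $x_N>\bar x$, then (2) holds trivially for large $C$. Otherwise (23) and (24) give
$$Z(h)e^{\beta e_N(0)}=2\cosh\beta h+O(\vartheta+e^{-\beta\epsilon/2})$$
for complex $|\beta h|\le1/4$. Cauchy's formula for $T\chi=Z''(0)/[\beta^2Z(0)]$, together with (21), proves (2).

We turn to temperatures below $T_*$, which the flow does not reach. We first show that a field of order $T_*$ fails to polarize the impurity fully, however low the temperature.

Let $N$ be the last index with $x_N\le\bar x$, so that $\ell_N\asymp1/T_*$. We take $\beta\ge2\ell_N$, since otherwise (3) is trivial. Let $\lambda\ll\bar x$ be a constant to be fixed, and assume $\Delta/\epsilon\le\lambda^2$. Let $m$ be the first index with $x_m\ge\lambda$. Then $J<m<N$, $x_m\asymp\lambda$ and $\ell_m\gg1/\epsilon$.

Consider an auxiliary gas, marked by $\sharp$, in which the covariance of the band $(\ell_m,\ell_{m+1})$ of $\Phi_2$ is doubled. The estimates (15)–(25) hold for it uniformly in $m$. Each history acquires a factor $e^{-Y}$, where

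$$Y=\frac18\iint\bar\Gamma(\tau-\tau')\,dS(\tau)\,dS(\tau'),\qquad\bar\Gamma=\int_{\ell_m}^{\ell_{m+1}}\Gamma_s\frac{ds}s .$$

By (8), $0\le Y\le(C/\ell_m)\int(1-S)^2\le h_0\int(1-S)$ with $h_0=2C/\ell_m$. Positivity (i) then implies

$$Z(h_0)\,e^{-\beta h_0}\le Z^\sharp(0). \tag{26}$$

Property (iii), applied with $H$ during a time $\ell_N$ and $H_{\rm L}$ during the rest, gives $\mathcal U(\ell_N)\le3Z(0)^{\ell_N/\beta}$. We use this with (25) to bound $Z$ from below, and (24) to bound $Z^\sharp$ from above:

$$\beta^{-1}\ln[Z(0)/Z^\sharp(0)]\ge{\rm Re}\,(e_N^\sharp-e_N)-C/\ell_N . \tag{27}$$

The difference $e_N^\sharp-e_N$ is the $\uparrow$ entry of $\sum_{m\le j<N}(\Omega_j-\Omega_j^\sharp)$. Let $\mathcal E$ be the Taylor polynomial through order $t^4$ of the same sum, extended to all $j\ge m$.

For $j\ge m$, the condition $x_j\le\bar x$ on complex $t$ implies $|t|^2/\epsilon\le\bar x$. On this disc $\Omega_j$ is even in $t$ and bounded by $C/\ell_j$. By Cauchy's estimates, its Taylor polynomial is $O[(x_j+x_j^2)/\ell_j]$. For $j<N$ its remainder is $O(x_j^3/\ell_j)$, and hence $O(x_j^{2+K}/\ell_j)$. By (21), the quantities $x_j/\ell_j$, $x_j^2/\ell_j$ and $x_j^{2+K}/\ell_j$ all decrease geometrically. Therefore

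$$|e_N^\sharp-e_N-\mathcal E|+1/\ell_N\le C\lambda^{2+K}/\ell_m . \tag{28}$$

The same argument applies to (25) at $\beta=\infty$ and at any later index $N'$. With $L=\ell_{N'}$, the terms of $\ln\mathcal U(L)+Le_{N'}$ through order $t^4$ are $O(L^{1-K})$. Thus $\mathcal E$ is the limit as $L\to\infty$ of $L^{-1}\ln(\mathcal U/\mathcal U^\sharp)$ through order $t^4$. It can be computed from (7) at zero temperature.

To this order there are at most two empty intervals. A single interval of length $r_i$ has weight $\Delta w_i$ and $Y=Y_i$, where
$$w_i=2e^{-\epsilon r_i}r_i^{-1/2}(1+r_i)^{-1/2-\gamma}.$$
Two intervals, separated by a time $u$ spent with spin $\sigma$, have weight $\Delta^2w_\sigma$ and $Y=Y_\sigma$. Taking the logarithm gives

$$\begin{aligned}
\mathcal E={}&\Delta\!\int\! w_1(1-e^{-Y_1})+\Delta^2\!\int\! w_\downarrow(1-e^{-Y_\downarrow})+\Delta^2\!\int\!(w_\uparrow-w_1w_2)(1-e^{-Y_\uparrow})\\
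&+\Delta^2\!\int\! w_1w_2\big(e^{-Y_1-Y_2}-e^{-Y_\uparrow}\big)-\frac{\Delta^2}2\!\int\!(r_1+r_2)w_1w_2\big(1-e^{-Y_1-Y_2}\big).
\end{aligned}\tag{29}$$

The first integral runs over $r_1$, the last over $r_1,r_2$, and the others over $r_1,r_2,u$.

The first term is nonnegative, and so is the third. Indeed, the histories in which each interval is neutral already contribute $w_1w_2e^{p_1+p_2}\cosh(p_3+p_4)$ to $w_\uparrow$. Here $p_\mu=-c_\mu\iint\Lambda_{a_\mu}''\ge0$, with one integral over each interval.

For the last two terms, (8) gives $Y_i\le Cr_i/\ell_m$ and $|Y_\uparrow-Y_1-Y_2|\le Cr_1r_2\ell_m^{-2}1_{u<2\ell_m}$. Since $\int r_i^qw_i\,dr_i\le C\epsilon^{-q}$ for $q=0,1,2$, both terms are $O[(\Delta/\epsilon)^2/\ell_m]$.

In the second term, keep the history that exchanges a right-moving $\uparrow$ electron for a left-moving $\downarrow$ electron and then reverses the exchange. Restrict it to $r_i\le1/\epsilon$ and $2\ell_m\le u\le4\ell_m$. There $Y_\downarrow\ge c$, and (7) gives
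$$w_\downarrow\ge c\,(1+r_1)^{-\nu}(1+r_2)^{-\nu}\ell_m^{-2d_2}.$$
This term is therefore at least $c\Delta^2I^2\ell_m^{1-2d_2}\ge c\lambda^2/\ell_m$.

The right side of (27) is thus at least $(c\lambda^2-C\lambda^{2+K})/\ell_m$. We fix $\lambda$ so that this is positive, and then $h_0\asymp T_*$. Since $\ln Z(h)$ is even and convex, (26) gives a constant $0<\delta\le1$ such that

$$\ln[Z(h)/Z(0)]\le(1-\delta)\beta|h|\qquad(|h|\le h_0,\ \beta\ge2\ell_N). \tag{30}$$

Spin symmetry turns this partial reduction of the moment into complete quenching. Put $\xi=1/h_0$, and let $\tilde\Phi$ be $\Phi_2$ with each mode multiplied by $e^{-k\xi}$. In $\langle S^+(\tau)S^-(0)\rangle$, multiply $S^\pm$ by the unitary operators $e^{\pm2i\delta\tilde\Phi}$.

In every history of this correlator the kinks obey
$$\sum_in_{i2}\,v(\tau_i)=-\int_0^\beta Sv'\,ds+2v(0)-2v(\tau)$$
for any periodic Lipschitz function $v$. Take $v(s)=\Lambda_\xi(s)-\Lambda_\xi(s-\tau)$. Gaussian integration shows that the insertions multiply each history, whatever its sign, by
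$$\exp\Big[-\delta^2\Lambda_{2\xi}(\tau)+2\delta\Lambda_\xi(\tau)+\frac\delta2\int_0^\beta Sv'\,ds\Big].$$

The last term is canceled by a time-dependent field $h(s)=-\delta v'(s)/2$. By (6), $|\Lambda_\xi'|\le1/\xi$, so $|h(s)|\le h_0$. Also $\Lambda_\xi$ is concave on $(0,\beta)$, so $v$ is monotonic on each of $(0,\tau)$ and $(\tau,\beta)$. Hence $\int|h|\,ds=2\delta\Lambda_\xi(\tau)$.

We now apply (iii) and (30) to the trace containing the insertions and the field $h(s)$. Since $\Lambda_{2\xi}\le\Lambda_\xi$,

$$\langle S^+(\tau)S^-(0)\rangle\le\exp\big[\delta^2\Lambda_{2\xi}-2\delta\Lambda_\xi+2\delta(1-\delta)\Lambda_\xi\big]\le e^{-\delta^2\Lambda_\xi(\tau)}. \tag{31}$$

For $\tau\le\beta/2$, Eq. (6) gives $\Lambda_\xi(\tau)\ge\frac12\ln(1+h_0\tau)$. By (ii),
$$\langle S(\tau)S(0)\rangle\le2(1+h_0\tau)^{-\delta^2/2}.$$
Integration over $\tau$ proves (3), and with it (4).

We can now read off the effect of the interactions. Evaluating $I$ gives

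$$T_{\rm K}\asymp\begin{cases}(\Delta\,\epsilon^{\nu-1})^{2/(1-K)},&K>K_c,\\ [\Delta\ln(2/\epsilon)]^{2/(1-K)},&K=K_c,\\ \Delta^{2/(1-K)},&K<K_c.\end{cases}\tag{32}$$

Here $K_c=\sqrt5-2$ is the root of $\nu=1$. In the notation of Ref. [5] it corresponds to $\gamma_0=(\sqrt5-1)/2$. For $K<K_c$, the order of magnitude of $T_{\rm K}$ does not depend on the impurity level.

To compare different $K$ for the same impurity, set $\Delta/\epsilon=\epsilon^b$ with $b>0$ and let $\epsilon\to0$. Then $T_{\rm K}=\epsilon^{P(K)+o(1)}$, with

$$P(K)=\begin{cases}\dfrac{2b}{1-K}+\dfrac{1+K}{2K},&K\ge K_c,\\[2mm]\dfrac{2(1+b)}{1-K},&K\le K_c.\end{cases}\tag{33}$$

The first expression is convex and is smallest at

$$K_1=\frac1{1+2\sqrt b}. \tag{34}$$

This point lies above $K_c$ exactly when $b<(3+\sqrt5)/2$. In that case, as the repulsion grows, $T_{\rm K}$ rises until $K_1$, falls until $K_c$, and then rises again. For larger $b$ the exponent is monotonic and the maximum is absent.

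The exponent at the maximum is $1+2\sqrt b+2b$, whereas $P\to2+2b$ as $K\to0$. For $b>1/4$ the second rise therefore passes the first maximum. For example, $b=1$ gives $P=5$ at $K_1=1/3$, $P=3+\sqrt5$ at $K_c$, and $P\to4$ as $K\to0$.

The mechanism is visible in (1). An empty interval of duration $r$ contributes $\Delta e^{-\epsilon r}(1+r)^{-\nu}$ to the backward exchange. For $\nu<1$ long intervals dominate, and the repulsion reduces the exchange by a factor $\epsilon^\nu$. This competes with the decreasing exponent $2/(1-K)$, as anticipated in Refs. [5,7]. For $\nu>1$ the shortest intervals dominate. The reduction then saturates while the exponent keeps decreasing.

The argument also covers additional screening channels, represented by an independent logarithmic field coupled to changes of $n_f$. Such a field replaces $c_1$ by $c_1+\gamma_s$ with $\gamma_s>0$. Properties (i)–(iii) and the even-class dimensions are unaffected. Equations (1)–(4) therefore hold with $\nu$ replaced by $\nu+\gamma_s$, and with constants that also depend on $\gamma_s$.

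In summary, a weakly hybridized Anderson impurity in a repulsive Luttinger liquid always loses its moment, and it does so at the scale (1). For a shallow level, the maximum of $T_{\rm K}$ found numerically in earlier work lies at (34) and is followed by a minimum at $K=\sqrt5-2$. Our constants are not uniform as $K\to0$ or $K\to1$, and the positions of the extrema are asymptotic statements for $\epsilon\to0$. The exponent in (3) has not been optimized, so that bound does not distinguish between the fixed points of Refs. [3,4].

---

[1] J. Maki, L. Stocker and O. Zilberberg, arXiv:2601.11449.

[2] D.-H. Lee and J. Toner, Phys. Rev. Lett. **69**, 3378 (1992).

[3] A. Furusaki and N. Nagaosa, Phys. Rev. Lett. **72**, 892 (1994).

[4] P. Fröjdh and H. Johannesson, Phys. Rev. Lett. **75**, 300 (1995); M. Fabrizio and A. O. Gogolin, Phys. Rev. B **51**, 17827 (1995); R. Egger and A. Komnik, Phys. Rev. B **57**, 10620 (1998).

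[5] Y. M. Li, Phys. Rev. B **52**, R6979 (1995), cond-mat/9507051.

[6] P. Phillips and N. Sandler, Phys. Rev. B **53**, R468 (1996).

[7] A. Schiller and K. Ingersent, Europhys. Lett. **39**, 645 (1997), cond-mat/9609159.

[8] P. W. Anderson, G. Yuval and D. R. Hamann, Phys. Rev. B **1**, 4464 (1970); F. D. M. Haldane, J. Phys. C **11**, 5015 (1978).

[9] D. Brydges and H.-T. Yau, Commun. Math. Phys. **129**, 351 (1990); J. Dimock and T. R. Hurd, Ann. Henri Poincaré **1**, 499 (2000).

[10] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[11] R. Bauerschmidt, Probab. Theory Relat. Fields **157**, 817 (2013), arXiv:1206.2212.
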